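\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,itemsep=1pt,parsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\eps{\varepsilon}
\def\df{\operatorname{def}}
\def\lref#1{Lemma~\ref{#1}}
\def\tref#1{Theorem~\ref{#1}}
\def\sref#1{\S\ref{#1}}

\begin{document}

\title{\bf Induced path factors of regular graphs\\ of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em induced path number} $\rho(G)$ of a graph $G$ is the least number of induced paths whose vertex sets partition $V(G)$. Akbari, Horsley and Wanless showed that the maximum of $\rho(G)/n$ over connected $k$-regular graphs $G$ of order $n$ tends to a limit $c_k$, and conjectured that $c_k=\frac12-O(k^{-2})$.

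We determine $c_k$ for every sufficiently large $k$. It is $\frac12-\frac{3}{k^2+k+2}$ when $k$ is odd and $\frac12-\frac{k^2-3k+6}{2(k-1)^2(k+2)}$ when $k$ is even, so the conjecture is false. Moreover, for these $k$ every connected $k$-regular graph $G$ of order $n\ge k^2+k$ has $\rho(G)\le c_kn$, and equality holds infinitely often.

\bigskip\noindent
Keywords: Induced path, path factor, regular graph, matching, discharging.

\noindent
Classifications: 05C70, 05C38, 05C35.
\end{abstract}

\section{Introduction}

A collection of induced paths of a graph $G$ whose vertex sets partition $V(G)$ is called an {\em induced path factor} (IPF). Paths with a single vertex are permitted, and an IPF that has none is an {\em induced nontrivial path factor} (INPF). The smallest number of paths that an IPF of $G$ can have is the {\em induced path number} $\rho(G)$. For $k\ge4$, put
\[
\alpha_k=\frac{k^2+k+2}{6}\quad\text{if $k$ is odd,}\qquad
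\alpha_k=\frac{k^3-3k+2}{k^2-3k+6}\quad\text{if $k$ is even.}
\]
Our main result is the following.

\begin{theorem}\label{t:main}
Let $k$ be sufficiently large. If $G$ is a connected $k$-regular graph on $n\ge k^2+k$ vertices, then
\[
\rho(G)\le\frac12\Big(1-\frac1{\alpha_k}\Big)n.
\]
Equality holds for infinitely many $G$.
\end{theorem}

Akbari, Horsley and Wanless \cite{AHW} proved that the maximum of $\rho(G)/n$, taken over all connected $k$-regular graphs of order $n$, has a limit $c_k$ as $n\to\infty$ with $nk$ even. \tref{t:main} evaluates this limit.

\begin{corollary}\label{c:ck}
For all sufficiently large $k$,
\[
c_k=\frac12-\frac{3}{k^2+k+2}\quad\text{if $k$ is odd,}\qquad
c_k=\frac12-\frac{k^2-3k+6}{2(k-1)^2(k+2)}\quad\text{if $k$ is even.}
\]
\end{corollary}

In \cite{AHW} it was shown that $c_k\ge\frac12-\frac{3k-4}{k^2(k-1)}$ for odd $k\ge5$ and that $c_k\ge\frac12-\frac1{2k-2}$ for even $k\ge4$. The authors expected the two parities to behave alike, and conjectured that $c_k=\frac12-O(k^{-2})$. Corollary~\ref{c:ck} disproves this, since it gives $c_k=\frac12-\frac1{2k}+O(k^{-2})$ for even $k$. Some restriction on $k$ is necessary in \tref{t:main}. We will see in \sref{s:small} that it fails for $k=4$ and $k=6$.

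Induced path numbers go back to Chartrand et al.~\cite{cha}, and computing them is NP-hard \cite{le}. As far as we know, the best previous upper bound on $c_k$ for $k\ge4$ was $1/2$. It comes from the theorem of Akbari, Maimani and Seify \cite{AMS} that a connected regular graph has an INPF unless it is a complete graph of odd order. Their proof rests on a result of Egawa, Kano and Kelmans \cite{EKK}, which we also use.

Two related problems are useful for comparison. If the paths need not be induced, then $2n/(k+1)$ of them suffice for any $k$-regular graph of order $n$, as shown by Christoph et al.~\cite{CDG}. If the paths may have at most two vertices, then we are asking for a maximum matching. Henning and Yeo \cite{HY} found tight bounds for matchings in connected regular graphs, and these also depend on the parity of the degree.

The paper is organised as follows. In \sref{s:prelim} we construct the extremal graphs and give a reduction to graphs that have an INPF. In \sref{s:dom} we collect some properties of an INPF with as few paths as possible. These are the basis of discharging arguments that prove \tref{t:main} for odd $k$ in \sref{s:odd} and for even $k$ in \sref{s:even}. We close in \sref{s:small} with remarks on small degrees.

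\section{Preliminaries}\label{s:prelim}

Graphs are finite and simple, and $|G|$ is the order of $G$. We write $[v_1,\dots,v_p]$ for the path that visits $v_1,\dots,v_p$ in turn. It will be convenient to work with the {\em surplus}
\[
\sigma(G)=|G|-2\rho(G).
\]
This is the maximum, over all IPFs $\P$ of $G$, of $\sum_{P\in\P}(|P|-2)$, which equals $2e-|G|$ when $\P$ has $e$ edges. The bound in \tref{t:main} says that $\alpha_k\sigma(G)\ge n$. Note that an IPF restricts to an IPF of any induced subgraph. In particular, it has at most $\lfloor t/2\rfloor$ edges in any clique of order $t$.

Let $H$ have maximum degree at most $k$. The {\em deficiency} of a vertex $v$ is $\df(v)=k-\deg_H(v)$, and $\df(H)$ is the sum of all the deficiencies. A {\em bead} is an induced copy of $K_{k+1}$ with one edge removed, and the ends of the missing edge are its {\em ports}. Each port has at most one neighbour outside the bead, and the other vertices have none. A bead is {\em pendant} at a vertex $x$ outside it if both ports are adjacent to $x$. An IPF of a bead has at most one path of order $3$ and no longer path. So a bead has surplus $0$ if $k$ is odd, and surplus $1$ if $k$ is even.

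An {\em odd cactus} is a connected graph in which every block is a complete graph of odd order. We include $K_1$. If $T$ is an odd cactus with blocks of orders $t_1,\dots,t_r$, then
\begin{equation}\label{e:cactus}
|T|=1+\sum_i(t_i-1),\qquad \df(T)=k+\sum_i(t_i-1)(k-t_i).
\end{equation}
All degrees in $T$ are even, and $T-v$ has a perfect matching for every vertex $v$. An IPF of $T$ has at most $\sum_i(t_i-1)/2$ edges, so $\sigma(T)=-1$. The next result is the case of the theorem in \cite{EKK} that concerns stars with at most two edges (see also \cite{AMS}).

\begin{theorem}\label{t:EKK}
A graph $H$ has an INPF if and only if, for every $S\subseteq V(H)$, at most $2|S|$ components of $H-S$ are odd cacti.
\end{theorem}

\begin{lemma}\label{l:reduce}
Every graph $H$ has a set $S$ of vertices such that $\sigma(H)\ge\sigma(H-S)+3|S|$ and each component of $H-S$ is an odd cactus or has an INPF.
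\end{lemma}

\begin{proof}
By induction, it is enough to find a nonempty $S$ satisfying the inequality when $H$ is connected, is not an odd cactus and has no INPF. \tref{t:EKK} gives a set $S_0$ such that more than $2|S_0|$ components of $H-S_0$ are odd cacti. Take a minimal family $\T$ of these cacti for which $|\T|>2|S|$, where $S\subseteq S_0$ is the set of neighbours of members of $\T$. Then $S\ne\emptyset$, and the members of $\T$ are components of $H-S$.

Discard one member of $\T$. By minimality and Hall's theorem, each of the others can be assigned to an adjacent vertex of $S$ so that every vertex of $S$ receives exactly two. There is an IPF of $H-S$ with $\rho(H-S)$ paths in which each assigned cactus contains a trivial path adjacent to its vertex of $S$. Joining each vertex of $S$ to its two trivial paths raises the surplus by $3|S|$.
\end{proof}

We now give the extremal graphs. Pendant beads were used in the constructions of \cite{AHW}, and beads attached to a small set of vertices are familiar from the matching problem \cite{HY}.

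\begin{lemma}\label{l:construct}
For each $k\ge4$ there are infinitely many connected $k$-regular graphs $G$ with $\alpha_k\sigma(G)\le|G|$.
\end{lemma}

\begin{proof}
Start with any connected $k$-regular graph $F$, say of order $t$. In the graph $G$ that we build, an IPF will have at most $2t$ edges incident with $V(F)$.

If $k$ is odd, replace each edge $xy$ of $F$ by a bead with one port adjacent to $x$ and the other adjacent to $y$. Then $|G|=t(k^2+k+2)/2$. Each bead has surplus $0$, so $\sigma(G)\le4t-t=3t$.

If $k$ is even, subdivide each edge of $F$ once. Identify each new vertex with a vertex of its own copy of $K_{k-1}$, and attach a pendant bead at each of the other $k-2$ vertices of that copy. Then $|G|=t+\frac{kt}2(k^2-3)=\frac t2(k^3-3k+2)$. A pendant bead and its vertex of attachment induce $K_{k+1}$ with one edge subdivided. Subdividing an edge never decreases $\rho$ (see \cite{AHW}), so an IPF has at most $k/2+1$ edges in this subgraph. It has at most $(k-2)/2$ edges in each $K_{k-1}$. Hence
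\[
\sigma(G)\le4t+\frac{kt}2\big((k-2)+(k-2)(k+2)\big)-|G|=\frac t2(k^2-3k+6).\qedhere
\]
\end{proof}

\section{Factors with the fewest nontrivial paths}\label{s:dom}

In this section $\P$ is an INPF of a graph $H$ with as few paths as possible among all INPFs of $H$. Its paths of order $2$ are {\em dominoes}, and its other paths are {\em long}. The two vertices of a domino are {\em partners}. We write $R$ for the set of vertices in dominoes.

To {\em rematch} is to replace the dominoes by another perfect matching of the graph induced by $R$. This gives another INPF with the fewest paths, so the lemmas below also apply after rematching. An {\em improvement} replaces some paths, possibly after rematching, by fewer nontrivial induced paths on the same vertices. By the choice of $\P$ there are no improvements. We describe a putative improvement by listing the new paths.

A vertex $v$ is {\em tied} to a path $P\in\P$ not containing it if $v$ has exactly one neighbour on $P$, and that neighbour is an end of $P$.

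\begin{lemma}\label{l:tie}
Let $xy$ be a domino, and suppose that $x$ is tied to $P$. Then
\begin{itemize}
\item[\rm(i)] $y$ has a neighbour on $P$;
\item[\rm(ii)] $y$ is not tied to any path other than $P$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, extend $P$ by $x$ and $y$. If $y$ is tied to $P'\ne P$, extend $P$ by $x$ and $P'$ by $y$. Either is an improvement.
\end{proof}

In particular, two dominoes never have exactly one edge between them. They are {\em close} if they have at least three, and {\em joined} if they have all four. A domino is a {\em child} of a vertex $p\in R$, which is then its {\em parent}, if both of its vertices are adjacent to $p$ and neither is adjacent to the partner of $p$. Both vertices of a child are tied to the domino containing the parent. By \lref{l:tie}(ii) they are tied to nothing else, and so the parent is unique.

\begin{lemma}\label{l:joined}
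Let $f=xy$ be a domino.
\begin{itemize}
\item[\rm(i)] Any two dominoes joined to $f$ have an edge between them. All but at most two of the dominoes joined to $f$ form a clique with $f$.
\item[\rm(ii)] If $x$ is tied to some path, then all the dominoes joined to $f$ form a clique with $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $uu'$ and $vv'$ be joined to $f$, with $u$ not adjacent to $v$. Then $u'$ is adjacent to $v'$, or else $[u,x,v]$, $[u',y,v']$ is an improvement. So $[u,y,v]$ and $[u',v']$ cover these two dominoes and $y$. If $x$ is tied to a path, we get an improvement by extending that path. If two further dominoes joined to $f$ were not joined to each other, we would get one by covering them and $x$ in the same way.
\end{proof}

\begin{lemma}\label{l:clique}
Let $Q$ be a clique that is a union of dominoes, and let $P\in\P$ be disjoint from $Q$.
\begin{itemize}
\item[\rm(i)] If some vertex of $Q$ is tied to $P$, then every vertex of $Q$ has a neighbour on $P$.
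\item[\rm(ii)] Suppose that $P$ is a domino with a neighbour in $Q$. Then either all but at most one of the vertices of $Q$ have a neighbour on $P$, or $P$ has exactly one neighbour in $Q$ and is a child of that vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \lref{l:tie}(i), since we can rematch $Q$ freely. For (ii), let $P=xy$ and suppose that $q_1',q_2'\in Q$ have no neighbour on $P$. By (i), any neighbour of $P$ in $Q$ is adjacent to both $x$ and $y$. If there are two such neighbours $q_1,q_2$, then after rematching $x$ is tied to $q_1q_1'$ and $y$ is tied to $q_2q_2'$. This contradicts \lref{l:tie}(ii).
\end{proof}

\section{Induced path factors of graphs of odd degree}\label{s:odd}

In this section and the next, $k$ is sufficiently large, $\alpha=\alpha_k$, and the constants implied by $O(\cdot)$ are absolute. Here $k$ is odd. Put $\mu=(k+1)/2$, so that $3\alpha=1+k\mu$.

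To allow induction we work with graphs $H$ of maximum degree at most $k$. Let $r(v)=\mu$ if $v$ lies in a bead of $H$, and let $r(v)=\mu/2$ otherwise. Define $\omega(H)=\sum_vr(v)\df(v)$. The main result of this section is the following.

\begin{theorem}\label{t:odd}
If $H$ has maximum degree at most $k$ and does not contain $K_{k+1}$, then $\alpha\sigma(H)+\omega(H)\ge|H|$.
\end{theorem}

A {\em near-clique} is a set $D$ of $k+1$ vertices, all but at most $80$ of which are adjacent to every other vertex of $D$. The vertices with this property are {\em inner}, and they have no neighbours outside $D$. Any other vertex of $D$ has at most $80$ neighbours outside $D$. Two near-cliques that meet must share a vertex that is inner in both, and so they coincide. Every bead is a near-clique.

\begin{lemma}\label{l:oddmin}
Let $H$ be a counterexample to \tref{t:odd} of minimum order. Then $H$ has an INPF, and each vertex has neighbours in at most $81$ near-cliques that do not contain it.
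\end{lemma}

\begin{proof}
Clearly $H$ is connected. Suppose that $X\ne\emptyset$ and $\sigma(H)\ge\sigma(H-X)+g$. Every bead of $H-X$ is a bead of $H$, so applying \tref{t:odd} to $H-X$ gives
\begin{equation}\label{e:delete}
\alpha g<|X|+\sum r(v),
\end{equation}
where the sum is over the edges $xv$ with $x\in X$ and $v\notin X$. In particular $g<3|X|$. By \lref{l:reduce}, $H$ is an odd cactus or has an INPF. If it is an odd cactus, then $\df(H)\ge|H|$ because all degrees are even, and $\df(H)\ge k$ by \eqref{e:cactus}. But then $\omega(H)-|H|\ge(\mu/2-1)k\ge\alpha$, and $H$ is not a counterexample.

Now suppose that $x$ has neighbours in $82$ near-cliques that do not contain it. Then $x$ lies in no near-clique.

First suppose that $x$ is adjacent to ports $u_1,u_2$ of distinct beads $B_1,B_2$. Take an IPF of $H-x$ with $\rho(H-x)$ paths. For $i\in\{1,2\}$, replace its edges in $B_i$, of which there are at most $(k+1)/2$, by a perfect matching of $B_i$. The only edge that can leave $B_i$ in $H-x$ is at the other port. So we still have an IPF, and it contains paths $[u_1,w_1]$ and $[u_2,w_2]$. Replacing these by $[w_1,u_1,x,u_2,w_2]$ shows that $\sigma(H)\ge\sigma(H-x)+3$, which is a contradiction.

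Hence at most two neighbours of $x$ lie in beads. We can choose nonadjacent neighbours $u_1,u_2$ of $x$ in distinct near-cliques $D_1,D_2$. Let $w_i$ be an inner vertex of $D_i$. Then $[w_1,u_1,x,u_2,w_2]$ is induced and each $D_i\setminus\{u_i,w_i\}$ has a perfect matching. So \eqref{e:delete} applies with $X=D_1\cup D_2\cup\{x\}$ and $g=3$. Its right side is at most $k\mu/2+O(k)$, which is less than $3\alpha$. This is again a contradiction.
\end{proof}

\begin{proof}[\bf Proof of \tref{t:odd}]
Let $H$ be a counterexample of minimum order, and let $\P$ be an INPF of $H$ with the fewest paths. Give a charge of $\alpha/3$ to each vertex on a long path, and a further $r(v)\df(v)$ to every vertex $v$. The total is at most $\alpha\sigma(H)+\omega(H)$. We will redistribute the charge to show that the total is at least $|H|$.

Call a near-clique {\em idle} if it is a union of dominoes, and call a domino {\em ordinary} if it is not in an idle near-clique. Rematch each idle near-clique so that all its dominoes contain an inner vertex. An inner vertex is tied to no path, so every child is ordinary. By \lref{l:tie}(i), a domino outside an idle near-clique and adjacent to a vertex $u$ in it is a child of $u$. We make the following transfers.
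\begin{itemize}
\item A vertex $u$ of an idle near-clique receives $r(u)$ from each neighbour outside the near-clique.
\item An ordinary domino receives $k/20$ along each edge that joins it to a long path.
\item A child whose parent lies in an ordinary domino pays $k/20$ to that domino.
\end{itemize}

By \lref{l:oddmin}, a vertex on a long path pays at most $k^2/20+O(k)$. As $\alpha/3>k^2/18$, it retains at least $1$. An idle near-clique pays nothing, and each of its missing edges accounts for $2\mu$ if it is a bead and for $\mu$ if not. In the latter case there are at least two missing edges. So it ends with at least $2\mu=k+1$.

Call an ordinary domino {\em rich} if it has a child or has a vertex with fewer than $k$ neighbours in $R$. We claim that each rich domino now has charge at least $k/20$. This is clear if it is not a child. Each vertex of a child $g$ is tied only to the parent's domino, so it has an even number of neighbours in $R$. As $k$ is odd, $g$ is rich and collects at least $k/10$. That suffices unless its parent $u$ is in an idle near-clique, in which case $g$ pays at most $k+1$. In that case \lref{l:clique}(i) shows that the dominoes joined to $g$ consist of neighbours of $u$ outside the near-clique, so there are at most $40$ of them. Hence, for each vertex of $g$, the deficiency and the number of edges to long paths or to children sum to $k-O(1)$. Each unit of this sum brings at least $k/40$, and the claim follows.

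Finally, each rich domino pays $1/20$ to every domino joined to it. This costs at most $k/40$, so it retains at least $2$. It remains to show that an ordinary domino $f=xy$ that is not rich is joined to at least $40$ rich dominoes.

If $x$ and $y$ were both tied, then by \lref{l:tie}(ii) each would have an even number of neighbours in $R$. Suppose that only $x$ is tied. Since $f$ has no child, \lref{l:tie}(i) shows that every domino adjacent to $x$ is adjacent to $y$, and so has both of its vertices adjacent to $y$. Then $\deg(y)>\deg(x)=k$, which is impossible. So neither vertex is tied, and every domino adjacent to $f$ is joined to $f$.

Let $D$ be the union of $f$ and these dominoes, so that $|D|=k+1$. All dominoes in $D$ are ordinary, because a domino joined to one in an idle near-clique lies in that near-clique. By \lref{l:joined}(i) and the previous paragraph, a domino in $D$ that is not rich is joined to all the others in $D$. So if fewer than $40$ of them were rich, $D$ would be an idle near-clique, contrary to the choice of $f$.
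\end{proof}

\begin{proof}[\bf Proof of \tref{t:main} for odd $k$]
Here $G$ does not contain $K_{k+1}$ and $\omega(G)=0$. So the bound follows from \tref{t:odd}, and \lref{l:construct} gives the cases of equality.
\end{proof}

\section{Induced path factors of graphs of even degree}\label{s:even}

Now let $k$ be even. Since $\alpha$ is slightly less than $k+3$, a path of order $3$ must account for about $k$ vertices besides its own. Most of our work goes into the following result. In it we set $\omega(v)=0$ if $\df(v)=0$, and $\omega(v)=\frac34\max\{2,\df(v)\}$ otherwise.

\begin{theorem}\label{t:even}
Let $H$ be a graph of maximum degree at most $k$ that has an INPF and has no pendant bead. Then $(k+2.9)\,\sigma(H)+\sum_v\omega(v)\ge|H|$.
\end{theorem}

Put $m=400$. An edge is {\em heavy} if it lies in a clique of order at least $k-3m$. Each end of a heavy edge has at most $3m+1$ neighbours outside such a clique. Among the INPFs of $H$ with the fewest paths, consider those with the most long paths. Among these, let $\P$ be one whose paths of order $3$ contain the most heavy edges.

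A domino is {\em dense} if it is joined to at least $k/2-m$ others, and is {\em sparse} otherwise. We apply the same terms to its vertices. A {\em core} is a clique of order at least $k-3m$ that is a union of dominoes. By \lref{l:joined}(i), each dense domino lies in a core. Two cores that meet share $k-O(1)$ vertices. These terms and the term child always refer to $\P$ itself, as our rematchings are only temporary.

A {\em slot} of a vertex $v\in R$ is an edge from $v$ to a long path to which $v$ is not tied. A vertex is {\em needy} if it is dense, has degree $k$ and has no sparse child. Put $\theta=1+1.7/k$. Give each long path $P$ a charge of $(k+2.9)(|P|-2)$ and each vertex $v$ a charge of $\omega(v)$. We then make the following transfers.
\begin{itemize}
\item A sparse child pays $1.2$ to its parent, and a dense child pays $3.4/k$ to its parent.
\item A sparse vertex draws $1/50$ from the long path at the end of each of its slots.
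\item A needy vertex draws a total of $\theta$ if it lies in a child, and a total of $1$ if not, in equal shares along its slots.
\end{itemize}
We will show that the last rule makes sense and that there is enough charge to leave $1$ on every vertex. We begin with two structural lemmas.

\begin{lemma}\label{l:heavy}
\mbox{ }
\begin{itemize}
\item[\rm(i)] No end of a path of order at least $4$ is tied to a domino, even after rematching.
\item[\rm(ii)] Let $[a,b,c]\in\P$ and let $Q$ be a core. Suppose that $a$ has both a neighbour and a non-neighbour in $Q$, or that $a$ and $c$ have a common neighbour in $Q$. Then $ab$ or $bc$ is heavy.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, moving the end onto the domino increases the number of long paths.

For (ii), it is enough to cover $[a,b,c]$ and two vertices $x,y\in Q$ by a domino and an induced path of order $3$ containing a heavy edge. If $a$ is adjacent to $x$ but not $y$, use $[a,x,y]$ and $[b,c]$. By symmetry we may now assume that $a$ and $c$ are adjacent to all of $Q$. If $b$ has a neighbour $y\in Q$, use $[a,x,c]$ and $[b,y]$. Otherwise use $[b,a,x]$ and $[c,y]$.
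\end{proof}

\begin{lemma}\label{l:child}
Let $e$ be a dense child of $p$, and let $Q$ be a core containing $e$. Then $p$ has at most one non-neighbour in $Q$. If $p$ is tied to some path, then all but at most one of the dominoes in $Q$ are children of $p$.
\end{lemma}

\begin{proof}
Let $p'$ be the partner of $p$. By \lref{l:clique}(i), each vertex of $Q$ is adjacent to $p$ or $p'$. If $p$ had two non-neighbours in $Q$, then matching them with the vertices of $e$ would tie $p$ and $p'$ to different dominoes. This contradicts \lref{l:tie}(ii).

Suppose that $p$ is tied to $P$, and let $g\ne P$ be a domino in $Q$. If $p'$ had a neighbour in $g$, then rematching $e\cup g$ would tie $p'$ to a domino other than $P$. So $p'$ has none, and $g$ is a child of $p$.
\end{proof}

The next two lemmas show that the dominoes receive enough.

\begin{lemma}\label{l:sparse}
Each sparse domino collects at least $3.2$, counting its initial charge.
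\end{lemma}

\begin{proof}
Suppose that $f=pp'$ is sparse and collects less. Then $f$ has fewer than $160$ slots and at most two sparse children, and its vertices have deficiency at most $4$. If $p$ and $p'$ are both tied, then each is tied to just one path. If only one is tied, then each long path to which it is tied gives the other a slot. So each is tied to at most $160$ long paths. Apart from children of $p$ or $p'$, at most one domino has exactly two edges to $f$, since $p$ and $p'$ are both tied to any such domino. It follows that each of $p,p'$ has at least $k-m$ neighbours in dominoes that are close to $f$ or are its own dense children.

First suppose that $p$ and $p'$ have dense children $e$ and $e'$, lying in cores $Q$ and $Q'$. By \lref{l:child}, all but $O(1)$ of the dominoes close to $f$ lie in $Q\cap Q'$. If two of them, $g$ and $g'$, lay there, then rematching $e\cup g$ and $e'\cup g'$ would tie $p'$ and $p$ to different dominoes. So only $O(1)$ dominoes are close to $f$. Hence $p$ and $p'$ each have $k/2-O(1)$ dense children, and $f$ collects $3.4-O(1/k)$. This is a contradiction.

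We may therefore assume that $p'$ has no dense child. Then at least $(k-m)/2$ dominoes are close to $f$. Suppose that $p$ is tied to none of them. Then $p$ is adjacent to all their vertices, so there are at most $k/2$ of them. As $p'$ has at least $k-m$ neighbours in them, at least $k/2-m$ are joined to $f$, and $f$ is dense.

So $p$ is tied to one of them, and by \lref{l:tie}(ii), $p'$ is tied to none. Also $p$ has no dense child, since \lref{l:child} would then give it $k/2-O(1)$ children and hence more than $k$ neighbours. We can now repeat the previous argument with $p$ and $p'$ interchanged.
\end{proof}

\begin{lemma}\label{l:slot}
Every needy vertex has a slot.
\end{lemma}

\begin{proof}
Let $x$ be a needy vertex without a slot, and let $y$ be its partner. Since $k-1$ is odd, $x$ is tied to an odd number $r$ of paths. As $xy$ is dense, $x$ cannot have $k/2-O(1)$ children. So by \lref{l:child} it has no dense child, and hence no child at all. By \lref{l:tie}(ii), every domino with both vertices adjacent to $x$ is then joined to $xy$. By \lref{l:joined}(ii), these dominoes and $xy$ form a core $Q$ of order $k+1-r$. Each vertex of $Q$ has at most $r$ neighbours outside $Q$. So by \lref{l:clique}(i) it has exactly one neighbour on each of the $r$ paths.

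Let $P$ be one of these paths, and let $a$ be the end of $P$ adjacent to $x$. Then $a$ has a non-neighbour in $Q$. This follows from $\deg(a)\le k$ if $r=1$, and from \lref{l:tie}(ii) if $r>1$. So $|P|\le3$ by \lref{l:heavy}(i).

Suppose that $P=[a,b]$. Then $y$ is tied to $P$, so $r=1$. The neighbourhoods of $a$ and $b$ partition $Q$ into two nonempty parts. If both parts have at least two vertices, then we can rematch so that $a$ and $b$ are tied to different dominoes. So one of them, say $b$, has just one neighbour in $Q$. But then $Q\cup\{a\}$ is a bead that is pendant at $b$.

Hence $|P|=3$, and $P$ has a heavy edge by \lref{l:heavy}(ii). No vertex of $Q$ is adjacent to both ends of an edge of $P$, so each end of a heavy edge of $P$ has only $O(1)$ neighbours in $Q$. Thus $P$ has exactly one heavy edge, and the end $z$ of $P$ not on that edge has $k-O(1)$ neighbours in $Q$. Also $z$ has a non-neighbour $q\in Q$; if $z\ne a$ we may take $q=x$. Choose a neighbour $q'\in Q$ of $z$ and rematch so that $qq'$ is a domino. Replace $P$ and $qq'$ by $[z,q',q]$ and the domino $P-z$.

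In the new factor, a second non-neighbour of $z$ in $Q$ would be tied to $P-z$. It could be matched with a neighbour of $z$, contrary to \lref{l:tie}(i). So $q$ is the only non-neighbour, and both edges of $[z,q',q]$ are heavy. This contradicts the choice of $\P$.
\end{proof}

It remains to bound the amount drawn from each long path.

\begin{lemma}\label{l:long}
At most $(k-0.1)(p-2)$ is drawn from a path $P=[v_1,\dots,v_p]\in\P$ with $p\ge4$.
\end{lemma}

\begin{proof}
Let $xy$ be a domino. Suppose that $x$ has a slot on $P$ but is not adjacent to any internal vertex of $P$. Then $x$ is adjacent to $v_1$ and $v_p$, and so is $y$, by \lref{l:heavy}(i). Moreover $y$ is adjacent to $v_{p-1}$, since otherwise $[x,v_1,\dots,v_{p-2}]$ and $[v_{p-1},v_p,y]$ would give more long paths. Similarly $y$ is adjacent to $v_2$.

Thus if a domino has $i$ edges to internal vertices of $P$, then at most $i$ of its vertices have a slot on $P$, and it draws at most $\theta i$ from $P$. The total drawn is at most $\theta(k-2)(p-2)$, and $\theta(k-2)<k-0.3$.
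\end{proof}

\begin{lemma}\label{l:three}
At most $k-0.1$ is drawn from a path $P=[a,b,c]\in\P$.
\end{lemma}

\begin{proof}
Suppose that more is drawn. Let $W$ be the set of neighbours of $b$ in $R$. Let $U$ be the set of vertices of $R$ that are adjacent to $a$ and $c$ but not to $b$. Only vertices of $W\cup U$ have slots on $P$. Call a needy vertex {\em full} if all its slots are on $P$. From $P$, a full vertex draws at most $\theta$, and any other vertex draws at most $\frac34\theta<0.76$. A sparse vertex draws at most $0.06$, and at most $0.04$ if it is in $U$.

Since $W$ draws at most $\theta(k-2)<k-0.3$, the set $U$ draws more than $0.2$. If $U$ contains a dense vertex, then $P$ has a heavy edge by \lref{l:heavy}(ii), and so $|U|\le3m+1$. In any case $U$ draws at most $0.04k+O(1)$. It follows that at least $k/2$ vertices of $W$ are full. We make two observations.

\begin{itemize}
\item[(A)] {\em If a full vertex $v$ of a core $Q$ has a neighbour in a domino $g$ outside $Q$, then all but at most one of the vertices of $Q$ have a neighbour in $g$.}

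Otherwise, by \lref{l:clique}(ii), $g$ is a child of $v$ with no other neighbour in $Q$. It is dense because $v$ is needy. By \lref{l:child}, a core containing $g$ shares $k-O(1)$ vertices with $Q$, which is a contradiction.

\item[(B)] {\em Let $xy$ and $qq'$ be distinct dominoes, possibly after rematching. If $x\in U$ and $qb$ is the only edge between $qq'$ and $P$, then $q$ is adjacent to $x$.}

Suppose not. If $y$ is not adjacent to some end of $P$, say $a$, then $[q',q,b,c]$, $[a,x,y]$ is an improvement. If $y$ is adjacent to both ends, use $[b,q,q',x]$, $[a,y,c]$ when $q'$ is adjacent to $x$, and $[q',q,b,c,x]$, $[a,y]$ when it is not.
\end{itemize}

We next find a core containing many full vertices of $W$. Fix a domino $xy$ with $x\in U$. Take a maximal family of disjoint cores that each contain a full vertex of $W$. By counting edges, at most six of them have more than half of their vertices adjacent to $P$. Similarly, at most two have all but at most one of their vertices adjacent to $x$ or $y$. In each remaining core, match a full vertex $q_i\in W$ with a vertex $q_i'$ that has no neighbour on $P$. By (A) and (B), each $q_i$ is adjacent to $a$ or $c$. If $q_1$ and $q_2$ are adjacent to $a$ but not $c$, then $[q_1',q_1,a]$, $[q_2',q_2,b,c]$ is an improvement, and the same holds with $a$ and $c$ interchanged. If $q_1,q_2,q_3$ are adjacent to both ends, then $[q_1',q_1,a]$, $[q_2',q_2,b]$, $[q_3',q_3,c]$ is an improvement. So the family has at most $12$ members.

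By maximality, each full vertex of $W$ has $k-O(1)$ neighbours in some member of the family. Only $O(k)$ edges leave a core, so only $O(1)$ vertices outside it have that many neighbours in it. Hence some core $Q$ contains at least $k/30$ full vertices of $W$.

Consider a neighbour outside $Q\cup V(P)$ of a full vertex of $Q$. By (A) and \lref{l:clique}(i), it is an end of a path to which all but at most one of the vertices of $Q$ are adjacent. There are only $O(1)$ such paths. By the pigeonhole principle, there is a set $Y$ of $4m$ full vertices in $W\cap Q$ that all have the same closed neighbourhood $D$. We make two more observations.

\begin{itemize}
\item[(C)] {\em A core that meets $D$ contains at least two vertices of $Y$, and so lies in $D$.}

Indeed, a vertex of $D$ is adjacent to all other vertices of $Y$, and has at most $3m+1$ neighbours outside a core containing it.

\item[(D)] {\em Each vertex of $D$ has at least $m$ non-neighbours in any core disjoint from $D$.}

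This holds because a vertex of $D\setminus Y$ has $4m$ neighbours in $Y$, and a vertex of $Y$ has no neighbour outside $D$.
\end{itemize}

Rematch $Q$ so that two vertices $w,w'\in Y$ form a domino. Let $Q^*$ be the union of $ww'$ and the dominoes joined to it, so that $Q\subseteq Q^*\subseteq D$. Any path to which $w$ is tied has $w'$ tied to it as well, so by \lref{l:tie}(ii) there is at most one such path. Every other domino adjacent to $w$ lies in $Q^*$. Since $w$ is full and $k$ is even, $w$ is tied if and only if it has exactly two neighbours on $P$. Up to symmetry there are three cases.

\medskip
\textbf{Case 1.} Suppose that $w$ is adjacent to neither $a$ nor $c$. Then $|Q^*|=k$. As $b$ has $4m$ neighbours that are adjacent to neither end, $P$ has no heavy edge. So all vertices of $U$ are sparse, and $|U|\ge6$.

The vertices of $Y$ are adjacent to all other vertices of $Q^*$. If $Q^*$ had two disjoint nonadjacent pairs, we could match those four vertices into $Y$ and get an improvement with two paths of order $3$ centred in $Y$. So the nonadjacent pairs in $Q^*$ form a star or a triangle. Hence $vw$ is heavy for all but at most one $v\in Q^*\setminus\{w\}$. If $vw$ is heavy then $v$ is not adjacent to $a$, since otherwise we could rematch and use $[a,v,w]$ and $[b,c]$ to gain a heavy edge. Likewise $v$ is not adjacent to $c$.

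So at most one vertex of $Q^*$ is adjacent to an end of $P$. As $b$ has at most $k-2$ neighbours in $Q^*$, some $v\in Q^*$ has no neighbour on $P$. Match $v$ with $w$. There is a vertex of $U$ outside $Q^*$, and it is not adjacent to $w$. This contradicts (B).

\medskip
\textbf{Case 2.} Suppose that $w$ is adjacent to $a$ but not to $c$. Then $w$ is tied to a path $P^*$. By \lref{l:joined}(ii), $Q^*$ is a clique, and its order is $k-2$. If $P^*$ is a domino then it is sparse, since one of its vertices is adjacent to all of $Y$ and the other to none of $Y$.

Suppose that some $x\in U$, with partner $y$, lies outside $Q^*\cup V(P^*)$. If $y$ is adjacent to $a$, then $[w',b,c,x]$, $[w,a,y]$ is an improvement. Otherwise $[w',b,c]$, $[w,a,x,y]$ is. So $U\setminus Q^*$ lies on $P^*$ and draws at most $0.08$. Hence there is a vertex $x\in U\cap Q^*$. There is no second such vertex $x'$, since we could then extend $P^*$ by $w$ and use $[b,w',x']$ and $[a,x,c]$ to get an improvement.

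Suppose that $b$ has a dense neighbour $q\notin Q^*$. Then $q\notin D$. By (C) and (D), we can match $q$ with a non-neighbour $q'$ of $b$ in a core disjoint from $D$. With a third vertex $w''\in Y$, the paths $[q',q,b,w']$, $[c,x,w]$, $[a,w'']$ then form an improvement.

Let $j\ge1$ be the number of non-neighbours of $b$ in $Q^*$. Then $W\setminus Q^*$ consists of at most $j$ vertices, all sparse. The total drawn from $P$ is at most
\[
\theta(k-1-j)+0.06j+0.08\le\theta(k-2)+0.14<k-0.1.
\]

\medskip
\textbf{Case 3.} Suppose that $w$ is adjacent to both $a$ and $c$. Then $D=Q^*\cup V(P)$ and $|Q^*|=k-2$. A vertex of $Q^*$ that is adjacent to all other vertices of $D$ is tied to no path. So it is not in a child, and it draws at most $1$.

Let $j$ be the number of remaining vertices of $Q^*$. None of them is full. Indeed, if such a vertex $v$ has degree $k$, then it has a neighbour on a path $P'$ disjoint from $D$. If $v$ is full, then it lies in a core, which by (C) contains two vertices with no neighbour on $P'$. By \lref{l:clique}(i) and (A), $v$ is not tied to $P'$ and $P'$ is not a domino. So $v$ has a slot on $P'$, which is a contradiction.

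Outside $D$, the vertex $b$ has at most $j$ neighbours and $a$ has at most $j+1$. Moreover $b$ has no neighbour $q$ in a core disjoint from $D$. Otherwise, by (D), we could match $q$ with a non-neighbour $q'$ of $b$, and $[q',q,b,w']$, $[a,w,c]$ would be an improvement. By (C), all vertices of $W\setminus D$ are therefore sparse.

Suppose that $U\setminus D$ contains two dense vertices $x_1,x_2$. They lie in cores that are disjoint from $D$ and so contain no neighbour of $b$. By (D), we can rematch so that $x_1$ has a partner $y_1$ not adjacent to $a$, and $x_2$ has a different partner $y_2$ not adjacent to $c$. Then $[y_1,x_1,a]$, $[y_2,x_2,c,b]$ is an improvement. So $U\setminus D$ has at most one dense vertex, and the total drawn from $P$ is at most
\[
(k-2-j)+0.76j+0.06j+0.04(j+1)+\theta<k-0.1.
\]

In each case we have a contradiction.
\end{proof}

\begin{proof}[\bf Proof of \tref{t:even}]
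The total charge is at most $(k+2.9)\sigma(H)+\sum_v\omega(v)$. By Lemmas~\ref{l:long} and~\ref{l:three}, a long path $P$ retains at least $3(|P|-2)\ge|P|$. By \lref{l:sparse}, a sparse domino retains at least $2$. A dense vertex that is not needy collects at least $1.2$, and a needy vertex collects its stated amount by \lref{l:slot}. So every dense vertex retains at least $1$ after paying its half of any amount owed to a parent. Hence the total charge is at least $|H|$.
\end{proof}

We can now complete the proof of our main result.

\begin{proof}[\bf Proof of \tref{t:main} for even $k$]
By \lref{l:construct}, it is enough to show that $\alpha\sigma(G)\ge n$. We have $\alpha=k+3-\eps$, where $\eps=16/(k^2-3k+6)$. Put
\[
\beta=\alpha-(k+1)=2-\eps\qquad\text{and}\qquad\mu=(3\alpha-1)/k>3.
\]
The pendant beads of $G$ are disjoint, and none is attached at a vertex of another. Deleting them all leaves a connected graph $G_0$ in which every degree is even. Apply \lref{l:reduce} to $G_0$ to obtain a set $S$.

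Each pendant bead has surplus $1$, and so contributes at least $\beta$ to $\alpha\sigma(G)-n$. Each vertex of $S$ contributes at least $3\alpha-1=k\mu$. For a component $C$ of $G_0-S$, let $b_C$ be the number of beads of $G$ pendant at vertices of $C$, and let $s_C$ be the number of edges from $C$ to $S$. Then $\df(C)=2b_C+s_C$ and
\[
\alpha\sigma(G)-n\ge\sum_C\big(\alpha\sigma(C)-|C|+\beta b_C+\mu s_C\big).
\]
We show that every term of this sum is nonnegative.

If $C$ has an INPF, this follows from \tref{t:even}. Indeed, $C$ has no pendant bead, $\sigma(C)\ge0$, $\alpha\ge k+2.9$ and $\sum_{v\in V(C)}\omega(v)\le\beta b_C+\mu s_C$.

Otherwise $C$ is an odd cactus, whose blocks have order at most $k-1$. Its term equals $(\mu-\beta/2)s_C-\phi(C)$, where $\phi(C)=\alpha+|C|-\frac\beta2\df(C)$. Direct calculation gives
\[
\phi(K_1)=4+\tfrac12(k-2)\eps\quad<\quad\phi(K_{k-1})=4+(k-2)\eps=2\mu-\beta<5.
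\]
By \eqref{e:cactus}, $\phi(C)$ is obtained from $\phi(K_1)$ by adding $(t-1)\big(1-(k-t)\beta/2\big)$ for each block of order $t$. This amount is less than $1$ if $t=k-1$, and at most $-k$ if $3\le t\le k-3$.

Suppose that $C$ is neither $K_1$ nor $K_{k-1}$. Then $C$ has a block of order between $3$ and $k-3$. Each block of order $k-1$ meets a block that is a triangle, and each triangle meets at most three such blocks. Therefore $\phi(C)\le5+(3-k)<0$, and the term for $C$ is positive.

Finally, suppose that $C$ is $K_1$ or $K_{k-1}$. Then $C\ne G_0$, since otherwise $n\le(k-1)(k+2)<k^2+k$. So $s_C>0$. Also $s_C$ is even, because all degrees in $G_0$ are even. Thus $(\mu-\beta/2)s_C\ge2\mu-\beta\ge\phi(C)$, as required.
\end{proof}

\section{Regular graphs of small degree}\label{s:small}

We have not tried to optimise the lower bound on $k$ in \tref{t:main}, and the bound that our proof yields is very large. For smaller $k$, \lref{l:construct} still shows that $c_k\ge\frac12(1-1/\alpha_k)$. This improves the lower bounds of \cite{AHW} for every $k\ge5$.

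It is not the true value for $k=4$, where it gives $11/27$ and it is known that $c_4\ge3/7$ \cite{AHW}. Nor is it the true value for $k=6$, where it gives $11/25$. To see this, take an odd cactus whose blocks are $t$ triangles and $2t+1$ copies of $K_5$, with every vertex in a copy of $K_5$. Attach a pendant bead at each of its $7t+5$ vertices of degree $4$. The result is $6$-regular and has order $59t+40$. Counting edges as in \lref{l:construct} shows that its surplus is at most $7t+4$, and so $c_6\ge26/59$.

These examples arise because, when $k\in\{4,6\}$, the function $\phi$ in the last proof is unbounded on odd cacti. We expect that there are no other exceptions.

\begin{conjecture}
We have $c_4=3/7$ and $c_6=26/59$. For $k=5$ and for all $k\ge7$, we have $c_k=\frac12(1-1/\alpha_k)$.
\end{conjecture}

\end{document}
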